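\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ab}{\mathrm{ab}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fk}{\mathbb{F}_k}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\X}{\mathscr{X}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\kbar}{\ol{k}}
\newcommand{\Xbar}{\ol{X}}
\newcommand{\Jbar}{\ol{J}}
\newcommand{\Ebar}{\ol{E}}
\newcommand{\Ehat}{\widehat{E}}
\newcommand{\Nhat}{\widehat{N}}
\newcommand{\Mur}{M^{\ur}}
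\newcommand{\Nur}{N^{\ur}}
\newcommand{\piab}{\pi_1^{\ab}}
\newcommand{\pigeo}[1]{\piab(#1)^{\geo}}
\newcommand{\piram}[1]{\piab(#1)^{\geo}_{\ram}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}

\title[A short proof of the Gazaki--Hiranouchi bounds]
{A short proof of the Gazaki--Hiranouchi bounds for abelian geometric fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gazaki and Hiranouchi bounded, from above and from below, the ramified part of the abelian geometric fundamental group of a curve with good ordinary reduction over a $p$-adic field. Their proof rests on the class field theory of Bloch and Saito and on computations in Somekawa $K$-groups. We prove the same theorem by linear algebra on the Tate module of the Jacobian, using the Weil pairing and a single element of the inertia group. For an elliptic curve with good ordinary reduction, the method determines the group exactly.
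\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $k$ of $\Qp$, with valuation ring $\Ok$ and residue field $\Fk$, and a projective smooth curve $X$ over $k$ which has a $k$-rational point. Suppose that $X$ has \textbf{good reduction}, so that it is the generic fiber of a proper smooth $\Ok$-scheme $\X$, and write $\Xbar$ for the special fiber. The \textbf{geometric fundamental groups} of the two fibers are
\[
\pigeo{X} := \Ker\big(\piab(X)\to G_k^{\ab}\big)
\quad\text{and}\quad
\pigeo{\Xbar} := \Ker\big(\piab(\Xbar)\to G_{\Fk}\big).
\]
The specialization map compares them, and its kernel is the \textbf{ramified part}:
\[
0\to \piram{X}\to \pigeo{X}\xrightarrow{\spe}\pigeo{\Xbar}\to 0.
\]
Kato and Saito showed that this kernel vanishes when the absolute ramification index of $k$ is less than $p-1$ (\cite[Proposition 7]{KS83}; see \cite{Yos} for semistable curves). Hiranouchi computed it for ordinary Jacobians with enough rational torsion (\cite{Hir21}). For arbitrary ordinary Jacobians one has the following theorem of Gazaki and Hiranouchi (\cite[Theorem 1.1]{GH23}). The purpose of this note is to give a short proof of it.

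\begin{thm}[\textit{cf.}\ Corollary \ref{cor:main}]\label{thm:intro}
Suppose that the projective smooth curve $X$ over $k$ has a $k$-rational point and good reduction, and that $\Jbar=\Jac(\Xbar)$ is ordinary. Put $J=\Jac(X)$, $g=\dim J$, and
\[
N_J=\max\{n \mid J[p^n]\subset J(k)\},\qquad
\Mur=\max\{m\mid \mu_{p^m}\subset k^{\ur}\},
\]
where $k^{\ur}$ is the maximal unramified extension of $k$. Then there exist surjections
\[
(\Z/p^{\Mur})^{\oplus g}\surj \piram{X}\surj (\Z/p^{N_J})^{\oplus g}.
\]
\end{thm}

\begin{rem}
There is no condition on $p$ or on the ramification of $k$, and the proof treats $p=2$ and $\Mur=0$ like any other case. If $g=0$, all three groups are zero. We therefore assume $g\ge 1$.
\end{rem}

The proof in \cite{GH23} first transfers the problem to the Somekawa $K$-group $K(k;J,\mathbb{G}_m)$, by the class field theory of Bloch and Saito (\cite{Blo81}, \cite{Sai85}, \cite{Som90}). It then bounds the Mackey product of $\mathbb{G}_m$ with the formal group of $J$ by means of Galois and Hilbert symbols, drawing on \cite{Maz72}, \cite{RS00} and \cite{Hir21}. We use none of this. Our inputs are four textbook facts, stated as (A)--(D) in Section \ref{sec:pre}.

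The argument runs as follows. Let $W$ be the kernel of specialization on the Tate module $T=T_p(J)$. It is a direct summand of rank $g$, and $\piram{X}$ is its image in the coinvariants $T_{G_k}$. Inertia acts trivially on $T/W$. The Weil pairing then forces a suitable inertia element to act on $W$ as $1+p^{\Mur}\varepsilon$ with $\varepsilon\in\Zp^{\times}$. The surjections of Theorem \ref{thm:intro} are the natural maps
\[
W/p^{\Mur}\surj \Img(W\to T_{G_k})\surj W/p^{N_J}.
\]

The ingredients have earlier sources. Geometric fundamental groups were studied through coinvariants of Tate modules by Katz and Lang \cite{KL81} and by Bloch \cite[Section 2]{Blo81}, and Yoshida gives the dual description of $\piram{X}$ in \cite[Lemma 2.3]{Yos}. The closest precedent is in \cite{GH23} itself. Lemma 3.2 there, combined with class field theory, identifies $\piram{X}$ with the image in $T_{G_k}$ of the connected part of $T$, and Proposition 5.2 there applies this to elliptic curves. That inertia acts on the connected part by the cyclotomic character is classical (\textit{cf.}\ \cite[Section 4]{Maz72}). Deducing such statements from the Weil pairing is also an old idea: compare Serre's determinant argument for elliptic curves (\cite[Section 1.11]{Ser72}) and Grothendieck's orthogonality theorem (\cite[Expos\'e IX, Section 2]{SGA7}). What we add is the observation that these ideas suffice for the whole theorem in every genus. Moreover, they apply directly to the kernel of specialization, so that no model of $J$, formal group or $p$-divisible group is needed.

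The proof of Theorem \ref{thm:intro} ends in Section \ref{sec:curves}. Section \ref{sec:EC} is a supplement, in which we compute $\piram{E}$ for every elliptic curve $E$ over $k$ with good ordinary reduction (Theorem \ref{thm:EC}).

\subsection*{Notation}
We write $G_F=\Gal(\ol{F}/F)$ for a perfect field $F$, and $B/m=B/mB$ for an abelian group $B$. We also use:
\begin{itemize}
\item $I_k=\Gal(\kbar/k^{\ur})$: the kernel of the surjection $G_k\to G_{\Fk}$, $\sigma\mapsto\ol{\sigma}$.
\item $\chi\colon G_k\to\Zp^{\times}$: the $p$-adic cyclotomic character.
\item $A[m]=A(\ol{F})[m]$ and $T_l(A)=\varprojlim_n A[l^n]$, for an abelian variety $A$ over $F$. The prime $l$ may be the characteristic of $F$.
\item $B_G=B/D_G(B)$: the coinvariants of a profinite $G$-module $B$. Here $D_G(B)$ is the closed subgroup generated by all $(\sigma-1)b$ with $\sigma\in G$ and $b\in B$.
\end{itemize}
Curves are integral. Results of \cite{GH23} are numbered as in its arXiv version.

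\section{Preliminaries}\label{sec:pre}

\subsection*{Geometric fundamental groups}
Let $C$ be a projective smooth curve over a perfect field $F$ with a point $x\in C(F)$. Put $\Delta_C=\pi_1(C\otimes_F\ol{F})$, with base point $x$. We use two facts.
\begin{itemize}
\item[(A)] The sequence $1\to\Delta_C\to\pi_1(C)\to G_F\to 1$ is exact (\cite[Expos\'e IX, Th\'eor\`eme 6.1]{SGA1}). The point $x$ splits it, so $\pi_1(C)=\Delta_C\rtimes G_F$.
\item[(B)] The map $C\to\Jac(C)$ attached to $x$ induces an isomorphism of $G_F$-modules $\Delta_C^{\ab}\simeq\prod_l T_l(\Jac(C))$, where $l$ runs over all primes (\cite[Proposition 9.1]{MilJV} and \cite[Section 18]{Mum70}).
\end{itemize}
A homomorphism from $\Delta_C\rtimes G_F$ to an abelian group is a $G_F$-invariant homomorphism on $\Delta_C$ together with a homomorphism on $G_F$. Hence $\piab(C)=(\Delta_C^{\ab})_{G_F}\times G_F^{\ab}$, and
\begin{equation}\label{eq:coinv}
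\pigeo{C}=(\Delta_C^{\ab})_{G_F}\simeq\prod_l T_l(\Jac(C))_{G_F}.
\end{equation}

\subsection*{The specialization map}
Let $X$, $\X$ and $\Xbar$ be as in the introduction. A point $x\in X(k)$ extends to a section of $\X$ over $\Ok$, by properness, and we take all base points on this section. Its generic and special geometric points are joined through the spectrum of the valuation ring of $\kbar$, which is simply connected.
\begin{itemize}
\item[(C)] The map $\pi_1(\Xbar)\to\pi_1(\X)$ is an isomorphism (\cite[Expos\'e X, Th\'eor\`eme 2.1]{SGA1}).
\end{itemize}
By definition, $\spe$ is induced by the composition
\begin{equation}\label{eq:sp}
\Delta_X\rtimes G_k=\pi_1(X)\to\pi_1(\X)\simeq\pi_1(\Xbar)=\Delta_{\Xbar}\rtimes G_{\Fk}.
\end{equation}

\begin{lem}\label{lem:sp}
The map \eqref{eq:sp} has the form $(\delta,\sigma)\mapsto(s(\delta),\ol{\sigma})$ for a $G_k$-equivariant surjection $s\colon\Delta_X\to\Delta_{\Xbar}$, where $G_k$ acts on $\Delta_{\Xbar}$ through $G_{\Fk}$.
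\end{lem}

\begin{proof}
The morphisms $X\to\X\leftarrow\Xbar$ commute with the structure maps and with the sections. This gives the stated form, and $s$ is equivariant because \eqref{eq:sp} is a homomorphism. A connected finite \'etale covering of $\X$ is regular, hence irreducible, so its generic fiber is connected. Thus \eqref{eq:sp} is surjective, and therefore so is $s$.
\end{proof}

\subsection*{The Weil pairing}
Let $A$ be an abelian variety of dimension $g$ over $k$. Then $T_p(A)\simeq\Zp^{\oplus 2g}$ and $T_p(A)/p^n=A[p^n]$. Choose a polarization of $A$ over $k$ and a basis of $\Zp(1)$.
\begin{itemize}
\item[(D)] The Weil pairing $\pair{-}{-}\colon T_p(A)\times T_p(A)\to\Zp$ is $\Zp$-bilinear and non-degenerate, and $\pair{\sigma u}{\sigma t}=\chi(\sigma)\pair{u}{t}$ for all $\sigma\in G_k$ (\cite[Section 16]{MilAV}).
\end{itemize}

\section{Abelian varieties}\label{sec:AV}

The data for this section are:
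\begin{itemize}
\item $A$: an abelian variety over $k$ of dimension $g\ge1$, with $T=T_p(A)$.
\item $W$: a $\Zp$-submodule of $T$ such that
\begin{equation}\label{eq:W}
T/W\simeq\Zp^{\oplus g}
\qquad\text{and}\qquad
(\sigma-1)T\subset W\ \text{ for all }\sigma\in I_k.
\end{equation}
\end{itemize}
The first condition makes $W$ a direct summand of the $\Zp$-module $T$, free of rank $g$.

\subsection*{The action of inertia}

\begin{lem}\label{lem:inertia}
If $\sigma\in I_k$ and $c:=\chi(\sigma)\neq1$, then $\sigma w=cw$ for all $w\in W$.
\end{lem}

\begin{proof}
Put $W^{\perp}=\{u\in T\mid\pair{u}{W}=0\}$. For $u\in W^{\perp}$ and $t\in T$, (D) and \eqref{eq:W} give
\[
\pair{\sigma u-cu}{\sigma t}=c\pair{u}{t-\sigma t}=0.
\]
By non-degeneracy, $\sigma-c$ kills $W^{\perp}$. In particular,
\[
(c-1)W^{\perp}=(\sigma-1)W^{\perp}\subset W.
\]
Now $W^{\perp}$ is cut out of $T$ by $g$ linear equations, so its rank is at least $g$. As $c\ne1$, the submodule $(c-1)W^{\perp}$ has finite index in $W$. Since $\sigma-c$ kills this submodule and $T$ is torsion free, $\sigma-c$ kills $W$.
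\end{proof}

\subsection*{Upper and lower bounds}

\begin{thm}\label{thm:AV}
With $N_A=\max\{n\mid A[p^n]\subset A(k)\}$, there are natural surjections
\[
(\Z/p^{\Mur})^{\oplus g}\simeq W/p^{\Mur}\surj\Img(W\to T_{G_k})\surj W/p^{N_A}\simeq(\Z/p^{N_A})^{\oplus g}.
\]
\end{thm}

\begin{proof}
\textbf{(Upper bound)}
The number $\Mur$ is finite, since the ramification index of $\Qp(\mu_{p^m})$ is unbounded in $m$. The group $I_k$ acts trivially on $\mu_{p^{\Mur}}$ and non-trivially on $\mu_{p^{\Mur+1}}$. So some $\sigma\in I_k$ satisfies $\chi(\sigma)-1\in p^{\Mur}\Zp^{\times}$. By Lemma \ref{lem:inertia},
\begin{equation}\label{eq:key}
p^{\Mur}W=(\sigma-1)W,
\end{equation}
and the right-hand side maps to zero in $T_{G_k}$.

\smallskip\noindent
\textbf{(Lower bound)}
If $A[p^n]\subset A(k)$, then the projection $T\to T/p^n=A[p^n]$ factors through $T_{G_k}$. Hence $\Img(W\to T_{G_k})$ surjects onto the image of $W$ in $T/p^n$. This image is $W/p^n$, because $W$ is a direct summand of $T$. The upper bound now shows $n\le\Mur$, so $N_A$ is finite, and we take $n=N_A$.
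\end{proof}

\section{Curves over a \texorpdfstring{$p$}{p}-adic field}\label{sec:curves}

We return to a projective smooth curve $X$ over $k$ with good reduction and a $k$-rational point. Its two fibers have the same genus $g$, and their Jacobians are $J$ and $\Jbar$.

\subsection*{Proof of the main theorem}
By (B), the abelianization of the map $s$ in Lemma \ref{lem:sp} is a product of $G_k$-equivariant surjections
\[
s_l\colon T_l(J)\surj T_l(\Jbar).
\]
Put $T=T_p(J)$ and $W=\Ker(s_p)$.

\begin{prop}\label{prop:image}
We have $\piram{X}\simeq\Img(W\to T_{G_k})$.
\end{prop}

\begin{proof}
By \eqref{eq:coinv} and Lemma \ref{lem:sp}, the map $\spe\colon\pigeo{X}\to\pigeo{\Xbar}$ is the product of the maps
\[
T_l(J)_{G_k}\to T_l(\Jbar)_{G_k}=T_l(\Jbar)_{G_{\Fk}}
\]
induced by the $s_l$. For $l\neq p$, the map $s_l$ is a surjection between free $\Z_l$-modules of the same rank $2g$, so it is bijective. For $l=p$, the induced map is the projection $T/D_{G_k}(T)\to T/(W+D_{G_k}(T))$, whose kernel is the image of $W$.
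\end{proof}

\begin{cor}\label{cor:main}
If $\Jbar$ is ordinary, then there exist surjections
\[
(\Z/p^{\Mur})^{\oplus g}\surj\piram{X}\surj(\Z/p^{N_J})^{\oplus g}.
\]
\end{cor}

\begin{proof}
The module $T/W\simeq T_p(\Jbar)$ is free of rank $g$ over $\Zp$ because $\Jbar$ is ordinary, and $I_k$ acts on it trivially. So $W$ satisfies \eqref{eq:W}. Apply Theorem \ref{thm:AV} and Proposition \ref{prop:image}.
\end{proof}

This proves Theorem \ref{thm:intro}.

\section{Elliptic curves}\label{sec:EC}

Let $X=E$ be an elliptic curve over $k$ with good ordinary reduction $\Ebar$, and keep $T$ and $W$ as in Section \ref{sec:curves}. The reduction map $E[p^n]\to\Ebar[p^n]$ is surjective, since the $p^n$-torsion of the smooth model of $E$ is finite and flat over $\Ok$. Write $\Ehat[p^n]$ for its kernel, and put
\[
\Nhat=\max\{n\mid\Ehat[p^n]\subset E(k)\},\qquad
\Nur=\max\{n\mid E[p^n]\subset E(k^{\ur})\}.
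\]
Gazaki and Hiranouchi show that the order of $\piram{E}$ lies between $p^{N_E}$ and $p^{\Nhat}$, and give sufficient conditions for each bound to be attained (\cite[Proposition 5.2 and Theorem 5.3]{GH23}). The exact value is as follows.

\begin{thm}\label{thm:EC}
We have $\piram{E}\simeq\Z/p^{\min\{\Nur,\Nhat\}}$.
\end{thm}

\begin{proof}
We first identify $W$. The reduction map $r\colon T\surj T_p(\Ebar)$ is $I_k$-invariant and has torsion free target, so it kills $W$ by \eqref{eq:key}. The induced surjection $T/W\to T_p(\Ebar)$ of free modules of rank one is bijective. Thus $W=\Ker(r)$ and $W/p^n=\Ehat[p^n]$.

Let $\varphi\in G_k$ lift the Frobenius of $\Fk$. As $\varphi$ generates $G_k/I_k$ topologically, we have $D_{G_k}(T)=D_{I_k}(T)+(\varphi-1)T$. Here $D_{I_k}(T)\subset W$. Moreover, $\varphi-1$ is injective on $T/W\simeq T_p(\Ebar)$, because $\Ebar(\Fk)$ is finite. It follows that
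\[
W\cap D_{G_k}(T)=D_{I_k}(T)+(\varphi-1)W.
\]
By Proposition \ref{prop:image}, the finite group $\piram{E}$ is the quotient of $W\simeq\Zp$ by this submodule. It is therefore cyclic of order $p^n$, where $n$ is the largest integer such that
\[
D_{I_k}(T)\subset p^nW\qquad\text{and}\qquad(\varphi-1)W\subset p^nW.
\]
Since $D_{I_k}(T)\subset W$ and $p^nW=W\cap p^nT$, the first inclusion says that $I_k$ acts trivially on $T/p^n=E[p^n]$, that is, $n\le\Nur$. Given the first, the second says that $G_k$ acts trivially on $W/p^n=\Ehat[p^n]$, that is, $n\le\Nhat$.
\end{proof}

\begin{thebibliography}{Mum70}

\bibitem[Blo81]{Blo81}
S.~Bloch, \emph{Algebraic $K$-theory and classfield theory for arithmetic surfaces}, Ann. of Math. (2) \textbf{114} (1981), 229--265.

\bibitem[GH23]{GH23}
E.~Gazaki and T.~Hiranouchi, \emph{Abelian geometric fundamental groups for curves over a $p$-adic field}, J. Th\'eor. Nombres Bordeaux \textbf{35} (2023), no.~3, 905--946; arXiv:2201.05982.

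\bibitem[Hir21]{Hir21}
T.~Hiranouchi, \emph{Galois symbol maps for abelian varieties over a $p$-adic field}, Acta Arith. \textbf{197} (2021), 137--157; arXiv:1911.10669.

\bibitem[KL81]{KL81}
N.~M. Katz and S.~Lang, \emph{Finiteness theorems in geometric classfield theory}, Enseign. Math. (2) \textbf{27} (1981), 285--319.

\bibitem[KS83]{KS83}
K.~Kato and S.~Saito, \emph{Unramified class field theory of arithmetical surfaces}, Ann. of Math. (2) \textbf{118} (1983), 241--275.

\bibitem[Maz72]{Maz72}
B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

\bibitem[Mil86a]{MilAV}
J.~S. Milne, \emph{Abelian varieties}, Arithmetic geometry (Storrs, Conn., 1984), Springer, New York, 1986, pp.~103--150.

\bibitem[Mil86b]{MilJV}
J.~S. Milne, \emph{Jacobian varieties}, Arithmetic geometry (Storrs, Conn., 1984), Springer, New York, 1986, pp.~167--212.

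\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, London, 1970.

\bibitem[RS00]{RS00}
W.~Raskind and M.~Spiess, \emph{Milnor $K$-groups and zero-cycles on products of curves over $p$-adic fields}, Compositio Math. \textbf{121} (2000), 1--33.

\bibitem[Sai85]{Sai85}
S.~Saito, \emph{Class field theory for curves over local fields}, J. Number Theory \textbf{21} (1985), 44--80.

\bibitem[Ser72]{Ser72}
J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math., vol.~224, Springer, Berlin, 1971.

\bibitem[SGA7]{SGA7}
A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math., vol.~288, Springer, Berlin, 1972.

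\bibitem[Som90]{Som90}
M.~Somekawa, \emph{On Milnor $K$-groups attached to semi-abelian varieties}, $K$-Theory \textbf{4} (1990), 105--119.

\bibitem[Yos04]{Yos}
T.~Yoshida, \emph{Abelian \'etale coverings of modular curves over local fields}, preprint, 2004; arXiv:math/0405426.

\end{thebibliography}

\end{document}
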